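# The Galois groupoid of polynomial vector fields and Hamiltonian systems, and their irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Galois groupoid of every polynomial vector field in dimension at least three whose leading form has no nontrivial invariant cone. Whatever the lower order terms, it is maximal unless the field belongs to one explicit family. Under the analogous hypothesis, a polynomial Hamiltonian with two or more degrees of freedom has the full symplectic groupoid on every smooth energy level. These hypotheses hold for almost all leading forms with integer coefficients. A second criterion, at an isolated and possibly degenerate equilibrium, applies on any variety. In all these cases the equation is irreducible.

## Introduction

Malgrange [M] attached to an algebraic foliation $\mathcal F$ a pseudogroup which plays, for nonlinear equations, the role of the differential Galois group.

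**Definition.** The Galois groupoid $Gal(\mathcal F)$ is the smallest algebraic $\mathcal D$-groupoid containing the flows of the local vector fields tangent to $\mathcal F$.

It lies in the groupoid $Aut(\mathcal F)$ of all transformations preserving $\mathcal F$. If $\mathcal F$ is the kernel of a closed form $\gamma$, it lies in the groupoid $Inv(\gamma)$ of transformations preserving $\gamma$. Casale [C] proved that $Gal(\mathcal F)=Inv(\gamma)$ for the first Painlevé equation and deduced its irreducibility. Here we obtain such a conclusion for almost all polynomial systems, in every dimension $n\ge3$.

### 0.1. Statement of the results

Let $R$ be the radial field of $\mathbb C^n$. A homogeneous polynomial vector field $V$ of degree $d\ge2$ is *cone-free* if it vanishes only at the origin and leaves invariant no irreducible algebraic cone of dimension between $2$ and $n-1$.

**Theorem 2.2.** *Let $n\ge3$, and let $v=V+(\text{terms of degree}<d)$ with $V$ cone-free. Then one of the following holds.*

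1. *After a translation, $v=V+fR$ with $\deg f\le d-2$.*
2. *$\operatorname{div}v=0$ and $Gal(\mathcal F)=Inv(i_v\,dx_1\wedge\dots\wedge dx_n)$.*
3. *$\operatorname{div}v\neq0$ and $Gal(\mathcal F)=Aut(\mathcal F)$.*

The fields in (1) are true exceptions, since their trajectories project onto the leaves of a foliation of $\mathbb P^{n-1}$. For $n=3$, the field $V=(y^d,z^d,x^d)$ is cone-free by Jouanolou's theorem [Jo]. For example, the system $x'=y^2+1,\ y'=z^2,\ z'=x^2$ is in case (2).

A form $H_0$ of degree at least $3$ on the symplectic space $(\mathbb C^{2g},\omega)$ is *cone-free* if it defines a smooth projective hypersurface, and $\{H_0=0\}$ contains no irreducible cone of dimension between $2$ and $2g-2$ invariant under the Hamiltonian field of $H_0$.

**Theorem 2.3.** *Let $g\ge2$, and let $H$ be a polynomial on $\mathbb C^{2g}$ whose leading form is cone-free. On every smooth level set $X$ of $H$, the Galois groupoid of the Hamiltonian foliation is $Inv(\omega|_X)$.*

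In each degree, the leading forms with rational coefficients that are not cone-free form a thin set (Proposition A.1). Thus a set of density one of the integer vector fields, divergence-free fields and Hamiltonians of given degree have the largest possible groupoid. This is an analogue of van der Waerden's theorem on the Galois group of a random polynomial.

The next result makes no assumption at infinity. Write $\sigma_j(J)$ for the $j$-th elementary symmetric function of the eigenvalues of a matrix $J$.

**Theorem 3.1.** *Let $o$ be an isolated singular point of a foliation by curves on a smooth variety of dimension $n\ge3$. Let $v$ be a local generator, $J$ its Jacobian matrix and $(v)$ the ideal of its components. Assume that:*

- *no invariant algebraic subvariety of dimension between $1$ and $n-1$ contains $o$;*
- *$n=3$, or $\sigma_{n-1}(J)\notin(v)$;*
- *$J(o)$ is not a nonzero scalar, and does not multiply a symplectic form by a nonzero constant (acting as a derivation).*

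*Then the transverse Lie algebra of $Gal(\mathcal F)$ contains all the divergence-free vector fields for some formal volume form. If moreover $\operatorname{div}v\notin(v)$, then $Gal(\mathcal F)=Aut(\mathcal F)$.*

In all the maximal cases, no nonconstant first integral can be built from algebraic functions, linear equations, abelian functions and first integrals of foliations of lower codimension (Theorem 4.1).

### 0.2. Differential Galois theories and irreducibility

Following Drach, Casale's computation combines Cartan's classification with a degeneration to an elliptic equation. Other second order equations were treated by Cantat–Loray [CL] and Casale–Weil [CW]. Casale and Davy [CD] proved that the size of the groupoid is semicontinuous in families, and treated the Painlevé equations with very general parameters. For generic planar foliations, see Belliart–Liousse–Loray [BLL].

Three ideas are taken from [C] and [CD]: the use of Cartan's classification, the invariance of the singular locus of a transverse structure, and specialization to a simpler equation.

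In higher dimension, the closest work is that of Jaoui [Ja], which builds on Coutinho–Pereira [CP] and Pereira [P]. Jaoui proves that very general polynomial vector fields are strongly minimal. He also proves minimality in the presence of a non-resonant equilibrium lying on no invariant subvariety, and the first hypothesis of Theorem 3.1 is his. Minimality concerns the solutions and does not determine the groupoid. Our results determine the groupoid at all orders, allow arbitrary lower order terms, and include Hamiltonian systems.

The method of the appendix goes back to Jouanolou [Jo], Bernstein–Lunts [BL], Lunts [Lu], Lins Neto–Soares [LS] and [CP]. Its conclusion for very general complex coefficients is essentially theirs. We give a proof because we need it over number fields.

We do not compute the groupoid of an arbitrary equation. In particular, the Painlevé equations and the Hamiltonians $\frac12|p|^2+U(q)$ do not have cone-free leading forms.

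### 0.3. Organization of the article

Section 1 describes the groupoid in terms of transverse frames and lists the structures that a small groupoid produces. Section 2 excludes them one at a time by restriction to the divisor at infinity. Section 3 excludes them near an equilibrium, using characteristic classes on a punctured ball. Section 4 deduces irreducibility. The appendix shows that almost all leading forms are cone-free.

## 1. The Galois groupoid of a foliation by curves

Let $X$ be a smooth connected complex algebraic variety of dimension $n$, and $\mathcal F$ a foliation by curves on $X$. Put $q=n-1$ and $X^\circ=X\setminus\operatorname{Sing}\mathcal F$. Let $N$ be the normal bundle on $X^\circ$, with its Bott connection along $\mathcal F$. A point is *very general* if it lies outside a countable union of proper subvarieties.

In this section we assume that $\mathcal F$ has no nonconstant rational first integral. The leaf through a very general point is then Zariski dense [Bo].

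### 1.1. Transverse frames

Let $R_k\to X^\circ$ be the bundle of $k$-jets of submersive first integrals $(X,x)\to(\mathbb C^q,0)$. It is a principal bundle under the group $D_k$ of $k$-jets of diffeomorphisms of $(\mathbb C^q,0)$. The foliation lifts to $R_k$, and the lift is $D_k$-invariant.

Choose a minimal closed invariant subvariety $P_k\subset R_k$ dominating $X$. We take $P_{k+1}$ inside the preimage of $P_k$; by minimality it dominates $P_k$. Let $G_k\subset D_k$ be the stabilizer of $P_k$.

**Lemma 1.1.** *A closed invariant subset of $P_k$ that meets the fibre over a very general point is equal to $P_k$. The rational first integrals on $P_k$ are constant. Outside a proper closed invariant subset $\Sigma_k\subset X^\circ$, the variety $P_k$ is a principal $G_k$-subbundle of $R_k$.*

*Proof.* Such a subset projects onto a Zariski dense set, so it equals $P_k$ by minimality. Applying this to level sets gives the second assertion.

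If $p$ and $gp$ lie in $P_k$ over a very general point, apply it to $P_k\cap gP_k$. We get $g\in G_k$. Thus $P_k$ defines a rational section of $G_k\backslash R_k$.

Let $\Sigma_k$ be the set where this section is not regular. The local flows tangent to $\mathcal F$ act on $G_k\backslash R_k$ and preserve the section. Hence they preserve $\Sigma_k$. ∎

### 1.2. The Maurer–Cartan form and Cartan's classification

Let $W_q$ be the Lie algebra of formal vector fields on $(\mathbb C^q,0)$. The limit of the $R_k$ carries the transverse Maurer–Cartan form $\theta$, with values in $W_q$ [C, §1.3]. Its kernel is the lifted foliation, and $d\theta=-\frac12[\theta,\theta]$.

Each truncation of the subspace $\theta(T_pP_\infty)$ is a first integral on some $P_k$, and is therefore constant. We obtain a closed transitive subalgebra $L\subset W_q$. Its isotropy subalgebra $L_0$ is the limit of the Lie algebras of the $G_k$.

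The groupoid $Gal(\mathcal F)$ consists of the transformations preserving $\mathcal F$ and all the $P_k$, and $L$ is its transverse Lie algebra ([M], [C, §1], [CD]). In particular:

- $Gal(\mathcal F)=Aut(\mathcal F)$ if $L=W_q$;
- $Gal(\mathcal F)=Inv(\gamma)$ if $\gamma$ is a rational transverse volume or symplectic form, closed, and $L$ is the full algebra preserving it.

The algebra $L$ is *primitive* if $L_0$ is a maximal subalgebra. Cartan's theorem [G] states that a primitive $L$ of infinite dimension is, in suitable formal coordinates, one of
$$W_q,\quad S_q,\quad CS_q,\quad Ham_q,\quad CHam_q,\quad K_q .$$
Here $S_q$ and $Ham_q$ preserve a volume form and a symplectic form. The prefix $C$ means that the form is preserved up to a constant factor. The algebra $K_q$, for odd $q\ge3$, is the contact algebra. Except for $K_q$, the linear isotropy acts irreducibly on $\mathbb C^q$.

A primitive $L$ of finite dimension is either semisimple or has an abelian ideal complementary to $L_0$. Indeed, $L_0$ contains no nonzero ideal.

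**Proposition 1.2.** *There is an integer $k$ with the following property. Let $\Omega\subset X^\circ$ be a connected, simply connected open set disjoint from $\Sigma_1,\dots,\Sigma_k$.*

1. *If $L$ is not primitive, then $\Omega$ carries a regular foliation containing $\mathcal F$, of rank between $2$ and $n-1$.*
2. *If $\dim L<\infty$, there is a Lie algebra isomorphic to $L$ of holomorphic sections of $N|_\Omega$, flat along $\mathcal F$, which span $N$ at every point. If $L$ has an abelian ideal complementary to $L_0$, then $N|_\Omega$ is trivial.*
3. *If $L\subset CS_q$, the Bott connection on $\det N|_\Omega$ extends to a flat connection. If $L$ is $Ham_q$ or $CHam_q$, then $N\simeq N^*$ on $\Omega$.*
4. *If $L=K_q$, then $\Omega$ carries an invariant hyperplane field containing $\mathcal F$ which is transversely a contact structure.*

*If $\Omega$ is Zariski open, the foliation, the connection and the hyperplane field are algebraic.*

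*Proof.* Since $\Omega$ is simply connected, a component of $P_k|_\Omega$ is a principal bundle under the identity component $G_k^0$. If $\Omega$ is Zariski open, this component is algebraic.

A subalgebra $M$ strictly between $L_0$ and $L$ gives the distribution $\theta^{-1}(M)$. It is involutive by the structure equation and descends to $\Omega$. This proves (1). The contact hyperplane of $L/L_0$ gives (4) in the same way.

The form $\theta$ induces a flat connection on the bundle associated with any finite dimensional representation of $L$ that integrates to $G_k^0$. This bundle is trivial on $\Omega$. For (2), use the adjoint representation or the abelian ideal, and project to the bundle $N$ associated with $L/L_0$. For (3), use the character by which $L$ multiplies the volume form or the symplectic form. ∎

**Lemma 1.3.** *Suppose that $G_1^0$ acts irreducibly on $\mathbb C^q$. Then no invariant distribution defined on a generically finite cover of $X$ lies strictly between $T\mathcal F$ and $TX$.*

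*Proof.* Reading the distribution in the frames of $P_1$ gives a map to a Grassmannian. This map is algebraic over $\mathbb C(P_1)$ and constant on leaves. It is therefore constant, and its value is a subspace stable under $G_1^0$. ∎

## 2. The Galois groupoid of a polynomial vector field

We treat vector fields and energy levels together. Let $\bar X\subset\mathbb P^r$ be a smooth complete intersection of dimension $n\ge3$, possibly a linear space. Let $Z$ be a smooth hyperplane section and $X=\bar X\setminus Z$. We use the following classical consequences of the Lefschetz theorems and of adjunction.

- The varieties $X$ and $Z$ are simply connected, and $X$ has a nowhere vanishing regular $n$-form $\mathrm{vol}$.
- $\operatorname{Pic}\bar X=\mathbb Z\,\mathcal O(1)$, and $H^1(\bar X,\mathcal O(a))=0$ for all $a$.
- $H^0(Z,\Omega^p_Z)=0$ for $0<p<n-1$, and $\operatorname{Pic}Z=\mathbb Z\,\mathcal O(1)$ if $n\ge4$.

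Put $\mathcal T=T_{\bar X}(-\log Z)$. There is an exact sequence
$$0\to\mathcal O_Z\,\rho\to\mathcal T|_Z\to T_Z\to0, \tag{2.1}$$
where $\rho$ is the class of $t\partial_t$ for a local equation $t$ of $Z$. The section $\rho$ is central for the bracket of $\mathcal T|_Z$. The sequence does not split, since its class is a nonzero multiple of $c_1(\mathcal O_Z(1))$.

Let $v$ be a section of $\mathcal T(d-1)$ with $d\ge2$. It defines a vector field on $X$, a foliation $\mathcal F$, and a twisted vector field $v_Z$ on $Z$ with foliation $\mathcal F_Z$. Our hypothesis is:

$(*)$ *The section $v$ has no zero on $Z$, and $v_Z$ leaves invariant no subvariety of $Z$ of dimension between $1$ and $n-2$.*

Under $(*)$, both $v$ and $v_Z$ have finitely many zeros.

**Theorem 2.1.** *Assume $(*)$. Then either $X=\mathbb C^n$ and $v$ is as in case (1) of Theorem 2.2, or*
$$L=W_q\ \text{ if }\operatorname{div}v\ne0,\qquad L\in\{S_q,\ Ham_q\}\ \text{ if }\operatorname{div}v=0.$$

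### 2.1. Preliminary study of the foliation at infinity

By $(*)$, the foliation $\mathcal F_Z$ has no nonconstant rational first integral, and its sets $\Sigma_k$ are finite. Their complements in $Z$ are simply connected. Let $L_Z$ be the transverse algebra of $\mathcal F_Z$.

**Lemma 2.4.** *No algebraic foliation lies strictly between $\mathcal F_Z$ and $T_Z$. The algebra $L_Z$ is primitive and has infinite dimension.*

*Proof.* Let $\mathcal G$ be such a foliation, of codimension $c$ with $1\le c\le n-3$. Its singular set $F$ is invariant, hence finite. Bott's vanishing theorem gives $c_1(N_{\mathcal G})^{c+1}=0$ in $H^{2c+2}(Z\setminus F,\mathbb C)$.

Since $2c+2<2\dim Z$, this class also vanishes on $Z$. As $n\ge4$ here, $\det N_{\mathcal G}$ is a multiple of $\mathcal O(1)$, so it is trivial. This produces a nonzero holomorphic $c$-form on $Z$, which is impossible. Primitivity now follows from Proposition 1.2(1).

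Suppose that $\dim L_Z<\infty$. The flat sections given by Proposition 1.2(2) extend across a finite set to the reflexive normal sheaf, so they are algebraic. Choose among them a basis over $\mathbb C(Z)$. The coordinates of the other sections in this basis are rational first integrals, hence constants.

The basis therefore trivializes the normal bundle outside a finite set. This gives a nonzero holomorphic $(n-2)$-form on $Z$, a contradiction. ∎

### 2.2. The groupoid is transitive

**Lemma 2.5.** *Every proper invariant subvariety of $X$ has dimension at most one. If $\varphi\in\mathcal O(X)$ has a pole of order $e\ge1$ along $Z$, then $v(\varphi)$ has a pole of order exactly $e+d-1$.*

*Proof.* The closure of an invariant subvariety $Y$ meets $Z$ in an invariant set of dimension $\dim Y-1$. The first assertion follows from $(*)$.

Locally write $\varphi=t^{-e}u$ and $v=t^{1-d}v'$, with $v'$ logarithmic. Then
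$$v(\varphi)=t^{1-d-e}\Big(v'(u)-e\,u\,\frac{v'(t)}t\Big).$$
If the last factor vanished on $Z$, the zero divisor of $u|_Z$ would be invariant. This divisor belongs to $|\mathcal O_Z(e)|$, so it is nonempty of dimension $n-2$. This contradicts $(*)$. ∎

Hence $\mathcal F$ has no nonconstant rational first integral, and the sets $\Sigma_k$ have codimension at least two. Proposition 1.2 thus applies on a Zariski open set $\Omega\subset X$ whose complement has codimension at least two.

### 2.3. The groupoid has infinite transverse dimension

This step is a form of the specialization argument of [CD].

**Lemma 2.6.** *The algebra $L$ has infinite dimension.*

*Proof.* Let $z\in Z$ be very general. Choose algebraic local coordinates $(t,y)$ at $z$, with $Z=\{t=0\}$. Choose submersive holomorphic first integrals $h=(h_1,\dots,h_q)$ near $z$, with $Z=\{h_q=0\}$.

Fix $k$. For $x$ near $z$, let $c_x$ be the analytic curve
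$$x'\mapsto\big(x',(\partial^\alpha h(x'))_{1\le|\alpha|\le k}\big),$$
where $x'$ runs along the leaf of $x$. If $x$ is general, $c_x$ lies in a $D_k$-translate of $P_k$. Its Zariski closure then has dimension at most $\dim P_k$.

For each $D$, consider the dimension of the space of restrictions to $c_x$ of the polynomials of degree at most $D$. It is lower semicontinuous in $x$. Comparing Hilbert functions at $z$ and at a point where all these dimensions are maximal, we get $\dim\overline{c_z}\le\dim P_k$.

Now keep only the $y$-derivatives of $h_1,\dots,h_{q-1}$. This projects $c_z$ to a leaf in the frame bundle of $\mathcal F_Z$. The Zariski closure of this leaf is invariant and dominates $Z$. Hence $\dim P_k(\mathcal F_Z)\le\dim P_k$, and the left side is unbounded by Lemma 2.4. ∎

### 2.4. The groupoid is transversely primitive

Let $E\subset\mathcal T$ be a saturated subsheaf containing $T\mathcal F$ and stable under brackets with $T\mathcal F$. The set where $\mathcal T/E$ is not locally free is invariant and has codimension at least two. By $(*)$ it meets $Z$ in a finite set. Outside this finite set, $E|_Z$ is a subbundle of $\mathcal T|_Z$.

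**Lemma 2.7.** *If $E$ has corank one, then $E|_Z$ contains $\rho$.*

*Proof.* Since $\rho$ is central, its image in the line bundle $(\mathcal T/E)|_Z$ is flat along $\mathcal F_Z$. If this image is not identically zero, its zero divisor is invariant, hence empty. Then $E|_Z$ splits (2.1) outside a finite set. The splitting extends to $Z$ by Hartogs' theorem, which is impossible. ∎

**Proposition 2.8.** *If $L$ is not primitive, then $X=\mathbb C^n$ and, after a translation, $v=V+fR$ with $V$ homogeneous of degree $d$ and $\deg f\le d-2$.*

*Proof.* Proposition 1.2(1) gives an involutive saturated subsheaf $E\subset\mathcal T$ containing $T\mathcal F$, of rank between $2$ and $n-1$. The image of $E|_Z$ in $T_Z$ is involutive and contains $T\mathcal F_Z$.

By Lemma 2.4, this image is generically $T_Z$ or $T\mathcal F_Z$. In the first case $E$ would have corank one and $E|_Z$ would not contain $\rho$, contrary to Lemma 2.7. So $E$ has rank two, and outside a finite set $E|_Z$ is spanned by $\rho$ and $v$.

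Away from the finite set $F$ of zeros of $v$, the quotient $E/T\mathcal F$ is reflexive of rank one. It is therefore isomorphic to some $\mathcal O(a)$. On $Z$ minus a finite set it is generated by the class of $\rho$, so $a=0$.

We have $T\mathcal F=\mathcal O(1-d)$. Since $n\ge3$,
$$H^1(\bar X\setminus F,\mathcal O(1-d))=H^1(\bar X,\mathcal O(1-d))=0.$$
Thus a generator of $E/T\mathcal F$ lifts to a section $w\in H^0(\bar X,E)$. After scaling, $w|_Z-\rho$ is a section of $\mathcal O_Z(1-d)$, hence zero.

So $w$ is a nonzero vector field on $\bar X$ that vanishes along the ample divisor $Z$. By Wahl's theorem [W], $(\bar X,\mathcal O(1))\simeq(\mathbb P^n,\mathcal O(1))$. After a translation of $\mathbb C^n$, we have $w=-R$.

The sheaf $E$ is involutive and contains $R$, so it is invariant under dilations. Hence it contains every homogeneous component $v_j$ of $v$, and it is generically spanned by $R$ and $V=v_d$.

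The bivector $R\wedge V$ vanishes only on finitely many lines. Therefore $v_j=a_jR+b_jV$, with $a_j$ and $b_j$ polynomials, homogeneous of degrees $j-1$ and $j-d$. For $j<d$ this forces $b_j=0$. ∎

### 2.5. End of the proofs

*Proof of Theorem 2.1.* Outside the exceptional case, $L$ is one of Cartan's six algebras.

Suppose that $L=K_q$, so that $n\ge4$ is even. Saturate the contact hyperplane field in $\mathcal T$. By Lemma 2.7, it induces on $Z$ an invariant hyperplane field containing $\mathcal F_Z$. But $L_Z$ is primitive and infinite, in the even dimension $n-2$, so its linear isotropy is irreducible. This contradicts Lemma 1.3.

Suppose next that $L\subset CS_q$. The form $\gamma=i_v\mathrm{vol}$ generates $\det N^*$. The flat connection of Proposition 1.2(3) is given by $\nabla\gamma=\eta\otimes\gamma$, where $\eta$ is closed and $\eta(v)=\operatorname{div}v$.

The form $\eta$ is regular on $\Omega$, hence on $X$. As $X$ is affine and simply connected, $\eta=d\varphi$ with $\varphi\in\mathcal O(X)$. Now $\operatorname{div}v$ has a pole of order at most $d-1$ along $Z$. By Lemma 2.5, $\varphi$ is constant, and $\operatorname{div}v=0$.

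Thus $\operatorname{div}v\neq0$ implies $L=W_q$. If $\operatorname{div}v=0$, then $\gamma$ is closed and $L\subset S_q$. This leaves $S_q$ and $Ham_q$. ∎

*Proof of Theorem 2.2.* For $\bar X=\mathbb P^n$, hypothesis $(*)$ says exactly that $V$ is cone-free. Since $Ham_2=S_2$, it remains to exclude $Ham_q$ for $n\ge5$.

The map $v:\mathbb C^n\to\mathbb C^n$ is finite, so it has an isolated zero. Let $U$ be a small punctured ball around this zero. If $L=Ham_q$, then $N\simeq N^*$ outside a set of codimension at least two, hence on all of $U$.

Recall that $H^j(U,\mathcal O)=0$ for $1\le j\le n-2$. The sequence $0\to\mathcal O\to\mathcal O^n\to N\to0$ and its dual give
$$H^1(U,N)=0\quad(n\ge4),\qquad H^1(U,N^*)=\mathcal O(U)/(v)\neq0\quad(n\ge 3). \tag{2.2}$$
So $N$ is not isomorphic to $N^*$. ∎

*Proof of Theorem 2.3.* The closure $\bar X$ of the level set is a smooth hypersurface of degree at least $3$ in $\mathbb P^{2g}$, and $Z=\{H_0=0\}$. The Hamiltonian field satisfies $(*)$ with $d=\deg H-1$.

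Since $\bar X$ is not a linear space, the exceptional case does not occur. The foliation is the kernel of the closed form $\omega|_X$, so $L\subset Ham_q$. Theorem 2.1 gives equality. ∎

## 3. The Galois groupoid at an equilibrium

We keep the notation of Theorem 3.1. A nonconstant rational first integral would have a level or polar hypersurface through $o$, so there is none. The components of the closures of the $\Sigma_k$ are invariant, so they avoid $o$.

Proposition 1.2 therefore applies to a small punctured ball $U$ around $o$. Since $n\ge3$, the set $U$ is simply connected, its line bundles are trivial, and $H^j(U,\mathcal O)=0$ for $1\le j\le n-2$. Put $A=\mathcal O(U)/(v)$.

### 3.1. Transverse Chern classes on a punctured ball

The construction below is a local variant of those of Bott [B] and Carrell–Lieberman [CaL].

Let $E$ be a holomorphic bundle on $U$ with a holomorphic connection along $v$. Extend this connection to a smooth connection of type $(1,0)$. The $(1,1)$-part $\Theta$ of the curvature satisfies $i_v\Theta=0$. The components of $\det(1+\Theta)$ thus define classes
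$$c_j(E)\in H^j(U,\Lambda^jN^*).$$
By the usual Chern–Weil argument, these classes do not depend on the extension, and the total class is multiplicative in exact sequences.

Choose a smooth $(1,0)$-form $\eta$ with $\eta(v)=1$, and put $e=[\bar\partial\eta]\in H^1(U,N^*)$.

**Lemma 3.2.** *For $1\le j\le n-1$, the map $A\to H^j(U,\Lambda^jN^*)$, $a\mapsto ae^j$, is injective. Moreover $c_j(N)=(-1)^j\sigma_j(J)e^j$.*

*Proof.* The connecting map of the sequence
$$0\to\Lambda^jN^*\to\Omega^j\xrightarrow{\,i_v\,}\Lambda^{j-1}N^*\to0$$
is multiplication by $\pm e$. On $H^0(U,\mathcal O)$, its kernel is $(v)$. For $2\le j\le n-1$, it is injective on $H^{j-1}$ because $H^{j-1}(U,\Omega^j)=0$. This proves the first assertion.

On $TU=\mathcal O^n$, the Lie derivative along $v$ is $v-J$. It extends to the connection $\partial-\eta J$, for which $\Theta=-\bar\partial\eta\,J$. The subbundle $\mathcal Ov$ has trivial total class, so $c(N)=c(TU)$. ∎

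**Proposition 3.3.** *If $v$ is tangent to a regular foliation $\mathcal G$ on $U$ of codimension $c$, with $1\le c\le n-2$, then $n\geq4$ and $\sigma_{n-1}(J)\in(v)$.*

*Proof.* If $n=3$, then $N$ is an extension of two trivial line bundles. It is then trivial, contrary to (2.2).

In general, choose on $N_{\mathcal G}$ a connection extending the Bott connection along $\mathcal G$. Its form $\Theta$ is annihilated by $T\mathcal G$. So $c_c(N_{\mathcal G})$ comes from
$$H^c(U,\Lambda^cN_{\mathcal G}^*)\simeq H^c(U,\mathcal O)=0.$$
Consequently $c_{n-1}(N)=c_{n-1-c}(T\mathcal G/T\mathcal F)\,c_c(N_{\mathcal G})=0$. We conclude by Lemma 3.2. ∎

Under the hypotheses of Theorem 3.1, the algebra $L$ is therefore primitive.

### 3.2. The groupoid has infinite transverse dimension

**Lemma 3.4.** *If $L$ is primitive and has finite dimension, then $J(o)$ is a nonzero scalar.*

*Proof.* By (2.2), $N|_U$ is not trivial. By Proposition 1.2(2), $L$ is then semisimple.

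The flat sections of $N$ lift to vector fields on $U$, since $H^1(U,\mathcal O)=0$. These lifts extend across $o$. They preserve the module $\mathcal Ov$, so they vanish at $o$. Together with $v$, they span the tangent space at every point of $U$.

After completion at $o$, we have an extension of $L$ by the pro-solvable algebra $\widehat{\mathcal O}v$. Levi's theorem, applied to successive jets, gives a complement $\mathfrak s\simeq L$. A semisimple algebra of formal vector fields vanishing at the origin is formally linearizable [GS], so we may assume that $\mathfrak s$ acts linearly.

By complete reducibility, we may multiply $v$ by a formal unit so that it commutes with $\mathfrak s$. The maximal minors formed from $\mathfrak s$ and $v$ still generate an ideal of finite codimension.

Let $x$ be a highest weight vector of an irreducible summand $M$ of $\mathbb C^n$. Restricting the minors to the line $\mathbb Cx$, we see that $\mathfrak sx$ and $v(tx)$ span $\mathbb C^n$ over $\mathbb C((t))$. In particular $M$ is not the trivial representation.

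The values $v_j(x)$ of the homogeneous components of $v$ are annihilated by the positive root vectors. Hence $\mathbb C^n/M$ is spanned by such vectors, and is a trivial representation. As there is no trivial summand, $M=\mathbb C^n$.

It follows that $v_j(x)\in\mathbb Cx$ and $\mathfrak sx=\mathbb C^n$. The orbit of $x$ is thus open, and $v_j\wedge R=0$ on it. So $v=fR$. Since the zero of $v$ is isolated, $f(o)\neq0$. ∎

### 3.3. Proof of Theorem 3.1

We now know that $L$ is one of Cartan's six algebras.

Suppose that $L=K_q$, and write $n=2l+2\ge4$. The hyperplane field is the kernel of a holomorphic form $\alpha$ on the ball, and
$$\alpha(v)=0,\qquad\alpha\wedge(d\alpha)^l=u\,i_v\mathrm{vol}$$
with $u$ a unit. We view $\alpha$ and $v$ as column vectors.

The Koszul complex of $v$ is exact, so the first equation gives $\alpha=Cv$ for some matrix $C$. The second reads $v=B\alpha$, where $B$ is the bivector dual to $u^{-1}(d\alpha)^l$. The components of $v$ form a regular sequence, hence $B(o)C(o)=1$.

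If $d\alpha(o)$ were degenerate, $B(o)$ would have rank at most two. So $d\alpha$ is symplectic. The field $w$ defined by $i_wd\alpha=\alpha$ is a unit multiple of $v$, and satisfies $\mathcal L_wd\alpha=d\alpha$. This contradicts the hypothesis on $J(o)$.

For $q\ge4$, the algebras $Ham_q$ and $CHam_q$ are excluded by Proposition 1.2(3) and (2.2). So $L$ is $W_q$, $S_q$ or $CS_q$.

In the last two cases, $\det N^*$ has a flat generator $u\,i_v\mathrm{vol}$ on $U$. The function $u$ extends to a unit, and $\operatorname{div}v=-v(u)/u\in(v)$. ∎

## 4. Irreducibility

### 4.1. First integrals

Consider differential field extensions of $\mathbb C(X)$, equipped with all its derivations. The *type* of a finitely generated extension is the degree in $k$ of the transcendence degree of the derivatives of order at most $k$ of a set of generators. It does not depend on the generators, and it does not increase on passing to a subextension. The type of a tower is the largest type of its steps [K, Ch. II].

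Algebraic and strongly normal extensions have type $0$. An extension generated by first integrals of a foliation of codimension $c$ has type at most $c$. The same holds for an extension that is strongly normal relative to $c$ parameters.

Extending [C, §3], we call $\mathcal F$ *irreducible* if no nonconstant first integral belongs to a tower of such extensions with $c<q$.

**Theorem 4.1.** *Suppose that $q\ge2$ and that $L$ contains $S_q$ or $Ham_q$. Let $h$ be a first integral in a differential extension of $\mathbb C(X)$, with $dh\ne0$. Then its derivatives of order at most $k$ have transcendence degree at least $\binom{k+q}q-1$ over $\mathbb C(X)$. In particular, $\mathcal F$ is irreducible.*

*Proof.* Let $Y$ be the Zariski closure of the $k$-jet of $h$ in the bundle of $k$-jets of first integrals. It is invariant and dominates $X$.

Over a very general point, choose a submersive element of $Y$. Write it as $\varphi\circ p$, where $p\in P_k$ and $\varphi$ is a jet of a function on $(\mathbb C^q,0)$. The set $\{p'\in P_k:\varphi\circ p'\in Y\}$ is closed and invariant, so it equals $P_k$ by Lemma 1.1. The fibre of $Y$ therefore contains the $G_k$-orbit of $\varphi$.

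A submersion vanishing at the origin is the first coordinate of a volume-preserving chart. For even $q$, it is also the first coordinate of a Darboux chart. The orbit thus consists of all submersive jets with the same value as $\varphi$, and has dimension $\binom{k+q}q-1$.

So the extension generated by $h$ has type at least $q$. ∎

### 4.2. Solutions

The generic type of a vector field is *minimal* if, over every differential field, a Zariski dense solution has transcendence degree $0$ or $n$.

**Corollary 4.2.** *In the non-exceptional case of Theorem 2.1, every trajectory is contained in an algebraic curve or is Zariski dense. The generic type of $(X,v)$ is minimal.*

*Proof.* The first assertion is Lemma 2.5. Suppose that the type is not minimal. By Jaoui–Moosa ([JM], see [Ja, §1]), one of the following holds:

- $(X,v)$ is a generically finite cover of a translation field on an abelian variety;
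- a generically finite cover of $(X,v)$ maps onto a vector field $(Y,w)$ with $0<\dim Y<n$.

In the second case, the fibres together with $\mathcal F$ span an invariant distribution. By Lemma 1.3 and the absence of first integrals, $Y$ is a curve and $w\ne0$.

In both cases we obtain a closed $1$-form $\tau$, algebraic over $\mathbb C(X)$, with $\tau(v)=1$. It is invariant under the flow, so its polar and branch divisors are invariant, hence empty.

As $X$ is affine and simply connected, $\tau=d\varphi$ with $\varphi\in\mathcal O(X)$. Then $v(\varphi)=1$, contrary to Lemma 2.5. ∎

## Appendix A. Almost all leading forms are cone-free

**Proposition A.1.** *Consider one of the following vector spaces:*

- *the homogeneous vector fields of degree $d\ge2$ on $\mathbb C^n$, with $n\ge3$;*
- *the divergence-free ones among them;*
- *the forms of degree $d+1\ge3$ on $\mathbb C^{2g}$, with $g\ge2$.*

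*Its generic point over $\mathbb Q$ is cone-free. Over a number field, the points that are not cone-free form a thin set.*

The integer points of a thin set have density zero [S].

*Proof.* Let $V$ be the vector field, on $\mathbb C^s$. In *case I* (the first two spaces), $s=n$ and $Z=\mathbb P^{s-1}$. In *case II*, $s=2g$ and $Z=\{H_0=0\}$. Put $m=\dim Z$.

**Step 1: the eigenlines.** The singular points on $\mathbb P^{s-1}$ are the eigenlines $V(x)=\lambda x$. In general they are nondegenerate, and their number is
$$M=\frac{d^s-1}{d-1}.$$
The eigenvalues $\nu_i$ of the foliation at $[x]$ are those of $DV(x)-\lambda$ on $\mathbb C^s/\mathbb Cx$.

In case II, all eigenlines lie on $Z$, and $DV(x)$ has eigenvalues $\pm d\lambda,\pm\mu_1,\dots,\pm\mu_{g-1}$. The eigenvalues tangent to $Z$ are $\nu_j^\pm=-\lambda\pm\mu_j$. The normal eigenvalue is $-(d+1)\lambda$.

For fixed $x$, the linear map $V\mapsto DV(x)$ has as its image all matrices with eigenvector $x$, or all Hamiltonian ones in case II. Hence the variety of triples
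$$(V,\ \text{eigenline},\ \text{ordering of the eigenvalues})$$
is irreducible. In case II, orderings are required to respect the pairs $\pm\mu_j$. The same holds for divergence-free fields. Indeed, every $V$ is uniquely a divergence-free field plus a multiple of $R$, and this multiple changes neither the eigenlines nor the $\nu_i$.

By Hilbert's irreducibility theorem, we may therefore assume that the Galois group of the field of definition is transitive on the eigenlines. We may also assume that the stabilizer of an eigenline acts on its eigenvalues as the full symmetric group in case I, and as the full group of signed permutations of the $\mu_j$ in case II.

Finally, we impose the following open conditions: $V$ vanishes only at the origin, the eigenvalues at each eigenline are distinct and nonzero, and in case I their sum is nonzero. The Galois action then shows that the $\nu_i$ in case I, and $\lambda,\mu_1,\dots,\mu_{g-1}$ in case II, are linearly independent over $\mathbb Q$.

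At each eigenline, the foliation of $Z$ is thus formally linearizable. The Zariski closure $T$ of the linear flow is the full diagonal torus in case I. In case II it acts by $x_j^\pm\mapsto t_0t_j^{\pm1}x_j^\pm$.

**Step 2: residues.** We use the residue formula of Bott and Baum–Bott [B], [BB]. On a compact manifold with a foliation by curves having nondegenerate singularities, it expresses the Chern numbers of bundles with a connection along the foliation. Each is a sum, over the singular points, of the corresponding polynomial in the weights divided by the product of the tangent eigenvalues.

The bundle $\mathcal O(1)$ has weight $-\lambda$. On $\mathbb P^{s-1}$, the virtual normal bundle has total Chern class $(1+h)^s/(1-(d-1)h)$. Its coefficient of $h^{s-2}$ gives
$$\sum_x\sum_{i=1}^{s-1}\frac{-\lambda}{\nu_i}=\frac{M-s}{d-1}.$$

Let $\delta$ be the same sum, restricted to the eigenvalues tangent to $Z$. Then
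$$\delta=\frac{M-n}{d-1}\ \text{ in case I},\qquad
\delta=\frac{M-2g}{d-1}-\frac M{d+1}<\frac{2M}{d^2-1}\ \text{ in case II}. \tag{A.1}$$

**Step 3: local form of an invariant subvariety.** Suppose that $Z$ contains a proper invariant subvariety of positive dimension. Take one of minimal dimension, defined over the algebraic closure of the field of definition. Let $Y$ be the union of its conjugates. By minimality, $Y$ is smooth outside the eigenlines.

The variety $Y$ contains an eigenline, since otherwise the residue formula would give $\deg Y=0$. By transitivity it contains all of them.

In linearizing coordinates, each branch of $Y$ is a $T$-invariant cone. The closure of the $T$-orbit of a point contains the axes corresponding to its nonzero coordinates. So a branch lies in the span of the axes it contains, and distinct branches share no axis.

The branches therefore define a block system for the Galois action on the axes. In case I, a branch is a coordinate subspace, and so it is a single axis. In case II the blocks are single axes, the pairs $\{x_j^+,x_j^-\}$, or the whole set; for $g=2$, only single axes give a proper subvariety. This leaves three possibilities.

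**Step 4: the branches are the axes.** Then $Y$ is a curve, of degree $\delta$ by the residue formula. The twisted vector field has $mM$ zeros on the normalization of $Y$. The Euler characteristic of the normalization is at most $2\delta$, so
$$mM\le(d+1)\delta.$$

In case II this contradicts (A.1), and likewise in case I for $n\ge4$. For $n=3$ we have $\delta=d+2$, and $(d+1)(d+2)<2(d^2+d+1)$.

**Step 5: case II, $g\ge3$, and the branches are the planes $(x_j^+,x_j^-)$.** The normalization of $Y$ is a smooth immersed surface, with
$$h^2=\sum_{x,j}\frac{\lambda^2}{\lambda^2-\mu_j^2}=\frac\delta2 .$$

Let $E\subset\mathcal O^{2g}$ be its bundle of affine tangent spaces. Its weights are $d\lambda,\mu_j,-\mu_j$. The residue formula gives
$$c_1(E)^2=d^2h^2,\qquad c_2(E)=(g-1)M-h^2.$$

The quotient $\mathcal O^{2g}/E$ is globally generated, so its second Chern number $c_1(E)^2-c_2(E)$ is nonnegative. Using (A.1), we get
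$$(g-1)M\le(d^2+1)\frac\delta2<\frac53M,$$
a contradiction.

**Step 6: case II, $g\ge3$, and one branch contains all the axes.** This branch contains a point with no zero coordinate. It therefore contains the subspaces spanned by one axis from each pair, since these lie in the closure of the orbit of that point.

The branch is smooth along the $x_1^+$-axis. Its tangent space there contains the directions $x_1^+$ and $x_j^\pm$ for all $j\ge2$. So $Y$ is a hypersurface of $Z$.

Its irreducible, $T$-semi-invariant local equation is a homogeneous polynomial in the products $x_j^+x_j^-$. Smoothness along the axes forces this polynomial to be linear. Its weight is thus $-2\lambda$.

Since $\dim Z\ge4$, the hypersurface $Y$ is cut out by a form $P$ of some degree $e$. We have $V(P)\equiv KP$ modulo $H_0$, with $\deg K=d-1$. Comparing weights gives $K(x)=(e-2)\lambda$ at every eigenline.

No nonzero form of degree at most $d$ vanishes on all the eigenlines. This follows from the Koszul resolution of the zero scheme of a section of $T_{\mathbb P^{s-1}}(d-1)$, together with the vanishings $H^0(\Omega^1(1))=0$ and $H^{j-1}(\Omega^j(a))=0$ for $j\ge2$ and all $a$.

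If $e=2$, the form $P$ contradicts this. If $e\ne2$, apply it to the components of $KR-(e-2)V$. We find that $V$ is proportional to $R$, which is absurd. ∎
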